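\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\qlb}{\overline{\mathbb{Q}}_l}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sst}{\mathbf{ss}}
\newcommand{\ua}{{\underline{\alpha}}}
\newcommand{\ub}{{\underline{\beta}}}
\newcommand{\Coh}{\underline{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A finite formula for semistables in the spherical Hall algebra of a curve}
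\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schiffmann's theorem that the characteristic function of
every Harder-Narasimhan stratum, for a smooth projective curve over a finite field,
lies in the spherical Hall algebra. A single count of line subsheaves expresses the
characteristic function of the semistable sheaves of a given class by a finite
formula in terms of line bundles and sheaves of smaller rank. Neither a completion
of the Hall algebra nor its coproduct is needed. We also shorten the proof of the
companion theorem on the intersection cohomology complexes of the strata.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a smooth projective curve $X$ over $\fq$. The finitely supported functions on
isomorphism classes of coherent sheaves on $X$ form the \emph{Hall algebra} $\HH_X$,
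whose product counts subsheaves. Its \emph{spherical} subalgebra $\UU_X$ is
generated by the characteristic functions of the sets of all line bundles, or all
torsion sheaves, of a given degree.

\vspace{.1in}

The study of $\HH_X$ goes back to Kapranov \cite{Kap}. The algebra $\UU_X$,
introduced by Schiffmann, has been described by means of shuffle algebras in
\cite{SV} and \cite{NSS}. Its geometric counterpart is the family of
\emph{spherical Eisenstein sheaves}, and Yuan \cite{Yuan} recently showed that
their Frobenius traces provide a canonical basis of a completion of $\UU_X$.

\vspace{.1in}

In \cite[Theorem~3.1, Corollary~3.5]{Sch}, Schiffmann proved that $\UU_X$ contains
the characteristic function $\one^{\sst}_\alpha$ of the semistable sheaves of any
class $\alpha$, and hence that of any Harder-Narasimhan stratum. His proof has two
stages. He first places $\one^{\sst}_\alpha$ in a completion of $\UU_X$, using
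Reineke's inversion formula \cite{Rei} and a count of line subsheaves of very
negative degree. He then removes the error terms step by step, using the stability
of $\UU_X$ under the coproduct and a convexity argument on Harder-Narasimhan
polygons. Lin \cite{Lin} extended the theorem to parabolic sheaves, again starting
from Reineke's formula.

\vspace{.1in}

The aim of this note is to prove the theorem in one stage, for all classes and in
every genus (Theorem~\ref{T:main}). We keep Schiffmann's idea of counting line
subsheaves $\kL\subseteq\kF$ of very negative degree, but we count only those for
which all the Harder-Narasimhan slopes of $\kF/\kL$ are at least $\mu(\alpha)$. This
count is finitely supported from the outset. It is a nonzero constant on the
semistable bundles of class $\alpha$, and it factors along the Harder-Narasimhan
filtration of the other sheaves (Lemma~\ref{L:count}). An exact finite formula
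\eqref{E:formula} for $\one^{\sst}_\alpha$ results, and the theorem follows by
induction on the rank. The only tools are Harder-Narasimhan filtrations,
Riemann-Roch and Serre duality. The last two sections, which are independent of
this argument, treat the geometric version \cite[Theorem~5.1]{Sch}. There we follow
Schiffmann's strategy and merely shorten it.

\vspace{.1in}

The objects we count are the semistable pairs of Bradlow and Thaddeus \cite{Bra},
\cite{Tha}, and the shape of \eqref{E:formula} is known from their wall-crossing
theory. The closest result is the formula
$\mathfrak{f}_\tau=(\mathfrak{u}_{>\tau}^{-1}\circ\mathfrak{f}_\infty\circ
\mathfrak{u}_{\geq\tau})|_{\mu\leq\tau}$
of Mozgovoy and Reineke \cite{MR} for the motives of moduli stacks of pairs, which
they derive from a Hall algebra of triples. Pairs with a very negative line bundle
are used by Joyce and Song \cite{JS}, and by Joyce \cite[Section~8.6]{Joy} for an
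induction on the rank of enumerative invariants. Factoring a count of sections
along a torsion pair is a technique of Bridgeland \cite{Bri}. What we add is a
direct proof of an identity of this kind in $\HH_X$ itself, and the observation that
it implies Schiffmann's theorem. None of these wall-crossing results is used below.

\section{The spherical Hall algebra}

\noindent\textbf{1.1.} Throughout, $X$ is a smooth, projective, geometrically
connected curve of genus $g\geq 0$ over $\fq$, and all sheaves are coherent. The
\emph{class} of a sheaf is the pair formed by its rank and its degree. Nonzero
sheaves have their classes in
$(\Z^2)^+=\{(r,d)\;|\;r>0,\text{ or }r=0\text{ and }d>0\}$, and the slope of such a
class is $\mu(r,d)=d/r\in\mathbb{Q}\cup\{\infty\}$. By Riemann-Roch, the Euler form
$\langle\kF,\kG\rangle=\dim\Hom(\kF,\kG)-\dim\Ext^1(\kF,\kG)$ depends only on the
classes:
\begin{equation}\label{E:RR}
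\langle (r,d),(r',d')\rangle=(1-g)rr'+rd'-r'd.
\end{equation}

\vspace{.1in}

\noindent\textbf{1.2.} Let $\HH_X$ be the space of finitely supported complex
functions on the set of isomorphism classes of sheaves. It is graded by the class,
and it is an associative algebra for the product
$$(f*f')(\kF)=\sum_{\kG\subseteq\kF}f(\kF/\kG)\,f'(\kG),$$
with unit the characteristic function of the zero sheaf (see \cite{SLect}). For
$\alpha\in(\Z^2)^+$, let $\one^{\sst}_\alpha$ be the characteristic function of the
finite set of semistable sheaves of class $\alpha$. In rank zero these are all the
torsion sheaves of the given degree, and in rank one they are the line bundles. The
\emph{spherical Hall algebra} $\UU_X$ is the subalgebra generated by the
$\one^{\sst}_\alpha$ with $\alpha$ of rank at most one.

In \cite{Sch} the product of elements of degrees $\alpha$ and $\beta$ is multiplied
by the scalar $q^{\langle\alpha,\beta\rangle/2}$. As the generators are homogeneous,
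both conventions give the same subspace $\UU_X$.

\section{Harder-Narasimhan strata and slope truncations}

\noindent\textbf{2.1.} Recall from \cite{HN}, \cite{Sh} that a nonzero sheaf has
exactly one filtration
$\kF=\kF_1\supsetneq\cdots\supsetneq\kF_{l+1}=0$ whose factors $\kF_i/\kF_{i+1}$ are
semistable, of classes $\alpha_i$ with $\mu(\alpha_1)<\cdots<\mu(\alpha_l)$. The
sequence $\ua=(\alpha_1,\ldots,\alpha_l)$ is the \emph{HN type} of $\kF$, and the
$\mu(\alpha_i)$ are its \emph{HN slopes}. The set of sheaves of HN type $\ua$ is
denoted by $S_\ua$. Its characteristic function is
\begin{equation}\label{E:HN}
\one_{S_\ua}=\one^{\sst}_{\alpha_1}*\cdots*\one^{\sst}_{\alpha_l},
\end{equation}
since the right-hand side counts the filtrations just described.

\vspace{.1in}

\noindent\textbf{2.2.} For $\nu\in\mathbb{Q}$, let $\CC_{\geq\nu}$, $\CC_{>\nu}$ and
$\CC_{\leq\nu}$ consist of the zero sheaf and the sheaves all of whose HN slopes
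satisfy the indicated inequality. We use three standard consequences of the
existence and uniqueness of the HN filtration.
\begin{enumerate}
\item[(a)] $\CC_{\geq\nu}$ is closed under quotients and extensions.
\item[(b)] Each sheaf $\kF$ has exactly one subsheaf $\kF_+\in\CC_{>\nu}$ such that
$\kF_-=\kF/\kF_+$ lies in $\CC_{\leq\nu}$. The objects of $\CC_{\leq\nu}$ are vector
bundles.
\item[(c)] A sheaf of slope $\nu$ lies in $\CC_{\leq\nu}$ if and only if it is
semistable.
\end{enumerate}
The classes of the objects of $\CC_{\geq\nu}$, and of the nonzero objects of
$\CC_{>\nu}$, belong respectively to
$$\Gamma=\{(r,d)\in\Z^2\;|\;r\geq0,\ d\geq\nu r\},\qquad
\Gamma^\circ=\{(r,d)\in\Z^2\;|\;r\geq0,\ d>\nu r\}.$$
The additive map $(r,d)\mapsto(r,d-\lfloor\nu\rfloor r)$ embeds $\Gamma$ in
$\mathbb{N}^2$. Therefore:
\begin{enumerate}
\item[(d)] An element of $\Gamma$ has only finitely many decompositions as an
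ordered sum of nonzero elements of $\Gamma$.
\end{enumerate}
For $\gamma\in\Gamma$, let $\one^{\geq\nu}_\gamma$ and $\one^{>\nu}_\gamma$ be the
characteristic functions of the sheaves of class $\gamma$ in $\CC_{\geq\nu}$ and in
$\CC_{>\nu}$. Both equal the unit if $\gamma=0$. Otherwise, by (d), each is a finite
sum of products \eqref{E:HN} with $\alpha_1+\cdots+\alpha_l=\gamma$.

\section{A formula for the semistable characteristic function}

\noindent\textbf{3.1.} This section is devoted to the following result of
\cite{Sch}.

\begin{theo}\label{T:main}
The algebra $\UU_X$ contains $\one^{\sst}_\alpha$ for every $\alpha\in(\Z^2)^+$.
\end{theo}

Fix a class $\alpha$ of rank $r\geq1$ and put $\nu=\mu(\alpha)$. Choose an integer
$n<\nu-2g$ such that the finite set $\Pic^n(X)$ of line bundles of degree $n$ is
nonempty, and put $\lambda=(1,n)$. If $\kL\in\Pic^n(X)$ and $\kG\in\CC_{\geq\nu}$,
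then $\Hom(\kG,\kL\otimes\omega_X)=0$ by (a), because
$\deg(\kL\otimes\omega_X)<\nu$. Serre duality gives
\begin{equation}\label{E:van}
\Ext^1(\kL,\kG)=0,\qquad \#\Hom(\kL,\kG)=q^{\langle\lambda,\kG\rangle}.
\end{equation}
For any sheaf $\kF$, set
$$N(\kF)=\#\{\kL\subseteq\kF\;|\;\kL\text{ is a line bundle of degree }n
\text{ and }\kF/\kL\in\CC_{\geq\nu}\}.$$
Thus $(q-1)N(\kF)$ is the number of pairs $(\kL,s)$, where $\kL\in\Pic^n(X)$ and
$s:\kL\to\kF$ is injective with cokernel in $\CC_{\geq\nu}$.

\begin{lem}\label{L:count}
\textup{i)} If $\kF$ is semistable of class $\alpha$, then $N(\kF)$ equals the
nonzero constant
$$c=\#\Pic^n(X)\,\frac{q^{\langle\lambda,\alpha\rangle}-1}{q-1}.$$
\textup{ii)} If $\kF$ is a nonzero sheaf with $\mu(\kF)\leq\nu$, then
$N(\kF)=q^{\langle\lambda,\kF_+\rangle}N(\kF_-)$.
\end{lem}

\begin{proof}
i) Here $\kF$ is a vector bundle in $\CC_{\geq\nu}$. Every nonzero map $\kL\to\kF$
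is therefore injective, and its cokernel lies in $\CC_{\geq\nu}$ by (a). Now apply
\eqref{E:van}. We have $c\neq0$ since
$\langle\lambda,\alpha\rangle=r(\nu-n+1-g)>0$.

ii) We may assume that $\kF_+\neq0$. Then $\mu(\kF_+)>\nu\geq\mu(\kF)$, so $\kF_-$
is a nonzero vector bundle of slope less than $\nu$. In particular
$\kF_-\notin\CC_{\geq\nu}$. Let $\kL\in\Pic^n(X)$, let $s:\kL\to\kF$ be any map, and
let $\bar s:\kL\to\kF_-$ be its projection. By (a) and the exact sequence
$$\kF_+\longrightarrow\coker s\longrightarrow\coker\bar s\longrightarrow0,$$
we have $\coker s\in\CC_{\geq\nu}$ if and only if $\coker\bar s\in\CC_{\geq\nu}$.
When this is the case $\bar s$ is nonzero, so both $\bar s$ and $s$ are injective.
Hence $(\kL,s)$ is counted by $(q-1)N(\kF)$ exactly when $(\kL,\bar s)$ is counted
by $(q-1)N(\kF_-)$. Finally, by \eqref{E:van} for $\kG=\kF_+$, every map
$\kL\to\kF_-$ has exactly $q^{\langle\lambda,\kF_+\rangle}$ lifts to $\kF$.
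\end{proof}

\noindent\textbf{3.2.} We now read the lemma in the Hall algebra.

\begin{prop}\label{P:formula}
In $\HH_X$ we have
\begin{equation}\label{E:formula}
c\,\one^{\sst}_\alpha=\sum(-1)^k\,q^{\langle\lambda,\gamma_1+\cdots+\gamma_k\rangle}\;
\one^{\geq\nu}_{\gamma_0}*\one^{\sst}_\lambda*
\one^{>\nu}_{\gamma_1}*\cdots*\one^{>\nu}_{\gamma_k}.
\end{equation}
The sum is finite, and runs over all $k\geq0$, $\gamma_0\in\Gamma$ and
$\gamma_1,\ldots,\gamma_k\in\Gamma^\circ$ such that
$\gamma_0+\cdots+\gamma_k=\alpha-\lambda$.
\end{prop}

\begin{proof}
The function $N$ vanishes outside the classes $\lambda+\delta$ with
$\delta\in\Gamma$. On sheaves of class $\lambda+\delta$ it equals
$\one^{\geq\nu}_\delta*\one^{\sst}_\lambda$, by the definition of the product. Let
$P_\delta\in\HH_X$ be the function which agrees with $N$ on the objects of
$\CC_{\leq\nu}$ of class $\lambda+\delta$, and is zero elsewhere. We claim that if
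$\mu(\lambda+\delta)\leq\nu$, then
\begin{equation}\label{E:rec}
\one^{\geq\nu}_\delta*\one^{\sst}_\lambda=P_\delta+
\sum_{\substack{\delta'\in\Gamma,\ \gamma\in\Gamma^\circ\\ \delta'+\gamma=\delta}}
q^{\langle\lambda,\gamma\rangle}\,P_{\delta'}*\one^{>\nu}_\gamma.
\end{equation}
Evaluate both sides at a sheaf $\kF$ of class $\lambda+\delta$. The left-hand side
gives $N(\kF)$. The right-hand side gives the sum of
$q^{\langle\lambda,\kG\rangle}N(\kF/\kG)$ over the subsheaves $\kG\in\CC_{>\nu}$ of
$\kF$ with $\kF/\kG\in\CC_{\leq\nu}$, the term $P_\delta$ accounting for $\kG=0$. By
(b) the only such subsheaf is $\kF_+$, so \eqref{E:rec} is Lemma~\ref{L:count}~ii).

Each $\delta'$ in \eqref{E:rec} again satisfies $\mu(\lambda+\delta')\leq\nu$,
because $\mu(\gamma)>\nu$. We may therefore solve \eqref{E:rec} for $P_\delta$ and
substitute the result into itself repeatedly. The process stops by (d). Take
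$\delta=\alpha-\lambda$, which lies in $\Gamma$ since $r\geq1$ and $n<\nu$. We find
that $P_{\alpha-\lambda}$ is the right-hand side of \eqref{E:formula}. On the other
hand $P_{\alpha-\lambda}=c\,\one^{\sst}_\alpha$, by (c) and Lemma~\ref{L:count}~i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We use induction on the rank $r$ of $\alpha$. For $r\leq1$, $\one^{\sst}_\alpha$ is
a generator. For $r\geq2$, every class $\gamma_i$ in \eqref{E:formula} has rank at
most $r-1$. By Section~2.2, each of $\one^{\geq\nu}_{\gamma_0}$ and
$\one^{>\nu}_{\gamma_i}$ is then a finite sum of products of elements
$\one^{\sst}_\beta$ of rank less than $r$, and so lies in $\UU_X$. Since
$\one^{\sst}_\lambda\in\UU_X$ and $c\neq0$, we get $\one^{\sst}_\alpha\in\UU_X$.
\end{proof}

In view of \eqref{E:HN}, we obtain:

\begin{cor}
The characteristic function $\one_{S_\ua}$ of every Harder-Narasimhan stratum lies
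in $\UU_X$.
\end{cor}

\begin{rem}
As an illustration, take $X=\mathbb{P}^1$, $\alpha=(2,0)$ and $n=-1$. Writing
$e_d=\one^{\sst}_{(1,d)}$ and $t=\one^{\sst}_{(0,1)}$, formula \eqref{E:formula}
reads
$$(1+q+q^2+q^3)\,\one^{\sst}_{(2,0)}
=(e_1+e_0*t)*e_{-1}-q\,e_0*e_{-1}*t-q^3\,e_{-1}*e_1.$$
The second and third terms cancel the values of the first on the sheaves
$\mathcal{O}\oplus\mathcal{O}(-1)\oplus\mathcal{O}_x$ and on
$\mathcal{O}(1)\oplus\mathcal{O}(-1)$ respectively.
\end{rem}

\begin{rem}
Schiffmann notes that his argument also identifies $\UU_X$ with the finitely
supported part of its completion \cite[Remark~3.6]{Sch}. Our proof bypasses that
statement and does not reprove it.
\end{rem}

\section{Eisenstein sheaves}

\noindent\textbf{4.1.} From now on we work with the curve
$X\otimes\overline{\mathbb{F}}_q$, and $l$ in $\qlb$ is a prime not dividing $q$. We
recall the standard facts that enter the definition of spherical Eisenstein
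sheaves; see \cite{Lau}, and \cite[Section~3]{GHS} for the map $p_1$.

For $\alpha\in(\Z^2)^+$, the stack $\Coh^\alpha$ of sheaves of class $\alpha$ is
smooth, irreducible and locally of finite type. The sheaves of HN type $\ua$ form a
locally closed substack $\underline{S}_\ua$, and the semistable locus is open. Let
$\ub=(\beta_1,\ldots,\beta_m)$ be a sequence in $(\Z^2)^+$ with sum $\alpha$. A
\emph{flag of type $\ub$} is a chain $\kF=\kF_1\supset\cdots\supset\kF_{m+1}=0$ with
$\kF_i/\kF_{i+1}$ of class $\beta_i$. The stack $\underline{\mathcal{E}}_\ub$ of such
flags has two projections
$$\Coh^{\beta_1}\times\cdots\times\Coh^{\beta_m}\xleftarrow{\ p_1\ }
\underline{\mathcal{E}}_\ub\xrightarrow{\ p_2\ }\Coh^\alpha,$$
which record the factors and the sheaf $\kF$. The map $p_1$ is a composition of
vector bundle stacks, so $\underline{\mathcal{E}}_\ub$ is smooth and irreducible.
The map $p_2$ is representable and proper, so its image $Z_\ub$ is closed and
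irreducible.

\vspace{.1in}

\noindent\textbf{4.2.} Up to a shift, the \emph{Lusztig sheaf} of type $\ub$ is
$L_\ub=p_{2!}\qlb$. By the Decomposition Theorem \cite{BBD}, it is a direct sum of
shifts of simple perverse sheaves. The set $\mathcal{P}_X$ of \emph{spherical
Eisenstein sheaves} consists of the simple perverse sheaves which occur in some
$L_\ub$ with all $\beta_i$ of rank at most one.

\section{Intersection cohomology complexes of the strata}

The geometric version of Theorem~\ref{T:main}, also due to Schiffmann, is the
following.

\begin{theo}\label{T:geom}
The complex $IC(\underline{S}_\ua)$ of every nonempty Harder-Narasimhan stratum lies
in $\mathcal{P}_X$.
\end{theo}

As in \cite{Sch}, the proof rests on line subsheaves and on the density of
$\underline{S}_\ua$ in $Z_\ua$. The first lemma, a well-known consequence of the
Decomposition Theorem, makes it unnecessary to describe any fiber of $p_2$.

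\begin{lem}\label{L:IC}
For every $\ub$, a shift of $IC(Z_\ub)$ is a direct summand of $L_\ub$.
\end{lem}

\begin{proof}
Choose a smooth dense open substack $V\subseteq Z_\ub$ of finite type on which the
cohomology sheaves of $L_\ub$ are lisse. Each simple summand of $L_\ub$ is supported
in $Z_\ub$, and restricts on $V$ either to zero or to a shifted irreducible local
system. Thus $\mathcal{H}^0(L_\ub)|_V$ is the direct sum of some of these local
systems. It contains the constant sheaf, since the fibers of $p_2$ over $V$ are
nonempty. One of the local systems is therefore trivial, and the corresponding
summand is a shift of $IC(Z_\ub)$.
\end{proof}

\begin{lem}\label{L:flag}
For every $\alpha\in(\Z^2)^+$ there is a sequence $\ub$ of classes of rank at most
one such that every sheaf of class $\alpha$ has a flag of type $\ub$.
\end{lem}

\begin{proof}
We may assume that $\alpha$ has rank $r\geq2$. Choose $\lambda=(1,n)$ with
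$\langle\lambda,\alpha\rangle>0$. Write a sheaf of class $\alpha$ as
$\mathcal{V}\oplus\mathcal{T}$, with $\mathcal{V}$ a vector bundle and $\mathcal{T}$
torsion of degree $t$. For a line bundle $\kL$ of degree $n-t$, \eqref{E:RR} gives
$\langle\kL,\mathcal{V}\rangle=\langle\lambda,\alpha\rangle+(r-1)t>0$, so $\kL$
embeds in $\mathcal{V}$. Then $\kL\oplus\mathcal{T}$ is a subsheaf of class
$\lambda$. The quotient has class $\alpha-\lambda$, and we conclude by induction on
$r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:geom}]
The flags of type $\ua$ with semistable factors form a nonempty open, hence dense,
substack of $\underline{\mathcal{E}}_\ua$. Its image under $p_2$ is
$\underline{S}_\ua$, so $Z_\ua$ is the closure of $\underline{S}_\ua$. Apply
Lemma~\ref{L:flag} to each term of $\ua$, and let $\ub$ be the concatenation of the
resulting sequences. Every flag of type $\ua$ refines to one of type $\ub$, and
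every flag of type $\ub$ coarsens to one of type $\ua$. Hence $Z_\ub=Z_\ua$, and
$IC(\underline{S}_\ua)=IC(Z_\ub)$ occurs in $L_\ub$ by Lemma~\ref{L:IC}.
\end{proof}

\end{document}
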